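\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theor]{Remark}
\newcommand{\BC}{\mathbf C}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BP}{\mathbf P}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
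\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}

\title{Analytic torsion forms for fibrations by flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the analytic torsion forms, in all degrees, of fibrations by generalised flag manifolds $G/K$. The group $G$, the invariant K\"ahler metric and the homogeneous vector bundle are arbitrary, and equivariant torsion forms are included. The result is a sum over roots plus an algebraic term which vanishes for Hermitian symmetric fibres. The main step is an exact evaluation of Bismut's equivariant Bott--Chern current on $G/K$ by means of a Hermitian metric which in general is not K\"ahler.
\end{abstract}

\section{Introduction}

This paper extends K\"ohler's formula \cite[Th.~1.1]{K4} for the analytic torsion forms of $\BP^1\BC$-bundles to fibrations by arbitrary flag manifolds.

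The torsion form $T_\pi(\overline E)$ of Bismut and K\"ohler \cite{BK} is attached to a K\"ahler fibration $\pi:M\to B$ and a Hermitian holomorphic vector bundle on $M$. Its component of degree $0$ is the Ray--Singer torsion \cite{RS} of the fibres. It is the archimedean part of the direct image in the arithmetic Grothendieck--Riemann--Roch theorem \cite{GRS}.

In degree $0$, the torsion of Hermitian symmetric spaces was found by K\"ohler \cite{K2}. Kaiser and K\"ohler \cite{KK} treated the equivariant torsion of flag manifolds for isolated fixed points, up to a constant when $G$ has a factor $G_2$, $F_4$ or $E_8$. In positive degree there are results for torus bundles \cite{K3}, for Hirzebruch surfaces \cite{Mou} and for the de Rham complex \cite{B3}. Bismut asked for the torsion forms of projective bundles \cite[Remark 8.11]{B2}, and \cite{K4} gives them for fibres of dimension one. The recent study \cite{K5} of torsion on homogeneous spaces likewise treats torsion forms for these fibres only.

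Let $G$ be a compact connected Lie group with maximal torus $\TT$ and Weyl group $W$. Let $Z=G/K$, $K\supset\TT$, be a flag manifold with an invariant complex structure. Choose the positive roots $\Sigma^+=\Sigma_K^+\sqcup\Psi$ so that $\Psi$ is the set of weights of $T^{1,0}Z$ at the origin, and let $\rho$ be half their sum. Weights are regarded as complex linear forms on $\ft_\BC$. The irreducible representation of $K$ with highest weight $\lambda$ defines a Hermitian holomorphic bundle $\overline E_\lambda\to Z$. The invariant K\"ahler forms $\omega$ are parametrised linearly by real combinations $\xi$ of weights, orthogonal to $\Sigma_K^+$ and positive on $\Psi$, with $\omega=2\pi c_1(\overline E_\xi)$ for integral $\xi$. Put
\[
n_\alpha:=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad b_\alpha:=\langle\xi,\alpha^\vee\rangle,\qquad
\Delta:=\prod_{\beta\in\Sigma^+}\beta,\qquad h_\lambda:=e^\lambda\prod_{\beta\in\Sigma^+}\frac{\beta}{1-e^{-\beta}}.
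\]
We use two operators on power series $h$ on $\ft_\BC$:
\[
\cW h(x):=\sum_{w\in W}\frac{h(wx)}{\Delta(wx)},\qquad
\sS_\alpha h(x):=\int_0^1\frac{h(x-u\alpha(x)\alpha^\vee)-h(x)}{u\,\alpha(x)}\,du .
\]
Thus $\sS_\alpha h=\sum_{m\ge1}\frac{(-1)^m}{m\cdot m!}\alpha^{m-1}\partial_{\alpha^\vee}^mh$. The function $\cW h$ is a $W$-invariant power series, which we identify with an invariant power series on $\fg_\BC$. With $\cH_m:=\sum_{j=1}^m1/j$, let
\[
R(y):=\sum_{m\ \rm odd}\big(2\zeta'(-m)+\cH_m\zeta(-m)\big)\frac{y^m}{m!}
\]
be the series of Gillet and Soul\'e. For $n\in\BZ$, $\eps:=\sign n$ and $b>0$ set
\[
A_{n,b}(y):=R(y)-\eps\sum_{k=1}^{|n|}e^{-\eps ky}\log k+\Big(\frac1y-\frac1{1-e^{-y}}+\mathbf 1_{n<0}\Big)\log b .
\]
The following result is proved in Section \ref{secForm}.

\begin{theor}\label{main}
Let $Q\to B$ be a reduction to $G$ of a holomorphic principal $G_\BC$-bundle over a complex manifold, and let $\Theta$ be the curvature of its Chern connection. The torsion form of $\overline{\mathcal E}_\lambda:=Q\times_G\overline E_\lambda$ for the K\"ahler fibration $\pi:Q\times_GZ\to B$ defined by $\omega$ is
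\[
T_\pi(\overline{\mathcal E}_\lambda)=\mathbf T_\lambda\Big(\frac{-\Theta}{2\pi i}\Big),\qquad
\mathbf T_\lambda=\cW\sum_{\alpha\in\Psi}\Big(A_{n_\alpha,b_\alpha}(\alpha)\,h_\lambda+\sS_\alpha h_\lambda\Big)+\cB_\lambda .
\]
Here $\cB_\lambda$ is the invariant power series \eqref{Bexplicit}. Its coefficients are polynomials over $\BQ$ in the quotients $b_\beta/b_{\alpha+\beta}$ with $\alpha,\beta,\alpha+\beta\in\Psi$. It vanishes if $(G,K)$ is a symmetric pair.
\end{theor}

This is a closed formula for bundles of Grassmannians, of quadrics, of Lagrangian Grassmannians, of spinor varieties and of the two exceptional Hermitian symmetric spaces. For the remaining flag manifolds, $\cB_\lambda$ is in each degree a finite expression in the structure constants of $\fg$. We have not summed it in closed form, and Section \ref{secEx} shows that it need not vanish. Theorem \ref{general} extends Theorem \ref{main} to all homogeneous Hermitian holomorphic bundles, completely reducible or not, and to Ma's equivariant torsion forms \cite{Ma} for every $g\in G$.

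The starting point is taken from \cite{K4}. By the work of Bismut and Goette \cite{BG}, it suffices to know the equivariant torsion at regular elements and one integral against Bismut's current $S_X$. In \cite{K4} this integral is computed in coordinates on the sphere. Our observation is that both quantities become accessible if $\omega$ is replaced by the normal metric of $G/K$, although this metric is usually not K\"ahler. Its Laplacian is a difference of two Casimir operators, by a theorem of Kostant. Likewise, the exponent in the definition of $S_X$ becomes a difference of two values of the invariant quadratic form (Proposition \ref{casimir}). This reduces $S_X$ to one Beta integral for each root (Theorem \ref{Sformula}). Because the fixed points are isolated, one can return to the K\"ahler metric by elementary variation formulae.

\section{Equivariant characteristic classes}

We use the conventions of \cite{K4}. Let $G$ act holomorphically on a compact complex manifold $Z$. An element $X\in\fg$ is identified with the vector field whose flow is $e^{tX}$. Set
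\[
\partial_X:=\partial-2\pi i\,\iota_{X^{0,1}},\quad \bar\partial_X:=\bar\partial-2\pi i\,\iota_{X^{1,0}},\quad
d_X:=\partial_X+\bar\partial_X,\quad D_X:=\frac{\bar\partial_X\partial_X}{2\pi i}.
\]
On $X$-invariant forms, $\partial_X$ and $\bar\partial_X$ are anticommuting differentials. We call an invariant sum of $(p,p)$-forms \emph{$X$-closed} if both of them annihilate it. For such a form $\eta$ and even invariant forms $\kappa,\kappa'$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_Z\eta\,\kappa\,D_X\kappa'=\int_Z\eta\,\kappa'\,D_X\kappa .
\end{equation}

An equivariant Hermitian holomorphic bundle $\overline E$ with Chern curvature $\Omega^E$ has the equivariant curvature $\cR^E:=-\Omega^E/2\pi i+(\nabla^E_X-L^E_X)$. Invariant power series $\phi$ give $X$-closed forms $\phi(\cR^E)$. For a family $h_u$ of invariant metrics one has the equivariant form of the transgression formula of Bott and Chern \cite{BoC},
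\begin{equation}\label{BC}
\frac{\partial}{\partial u}\phi(\cR^E_u)=-D_X\frac{\partial}{\partial b}\Big|_{b=0}\phi\big(\cR^E_u+b\,h_u^{-1}\dot h_u\big).
\end{equation}
As in the classical case it follows from the Bianchi identity, since the derivative of $\cR_u^E$ is $\frac{-1}{2\pi i}\bar\partial_X\nabla^{1,0}(h_u^{-1}\dot h_u)$.

Let $g\in G$ commute with $X$. For an endomorphism $U$ commuting with $g$ put
\[
\ch_g(U):=\Tr ge^U,\qquad \Td_g(U):=\frac{\det(U|_{\ker(g-1)})}{\det(1-g^{-1}e^{-U})}.
\]
On the fixed point set $Z_g$ this defines $\ch_{g,X}(\overline E):=\ch_g(\cR^E)$ and $\Td_{g,X}(\overline E):=\Td_g(\cR^E)$. Formula \eqref{BC} applies to these forms, by decomposing $E|_{Z_g}$ into eigenbundles.

\section{Analytic torsion forms}

Choose an invariant Hermitian metric on $Z$ and let $\square_q=(\bar\partial+\bar\partial^*)^2$ act on $\mathfrak A^{0,q}(Z,E)$. The equivariant torsion \cite{K1} is
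\[
T_g(Z,\overline E):=\cZ'(0),\qquad \cZ(s):=\sum_q(-1)^{q+1}q\Tr\big(g\,\square_q^{-s}|_{(\ker\square_q)^\perp}\big).
\]
Suppose that the metric is K\"ahler and that the action has a moment map. Bismut and Goette define a torsion $T_{g,X}(Z,\overline E)$ for small $X$ commuting with $g$; the definition is recalled in \cite[\S3]{K4}. It is analytic in $X$ and invariant under conjugation, and $T_{g,0}=T_g$. We need only two further facts about it, namely the next theorem and Theorem \ref{BGcomp}. Torsion forms are always taken modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$.

\begin{theor}[{\cite[(2.74)]{BG}}]\label{BGform}
Let $G'\subset G$ be a closed connected subgroup which centralises $g$. Let $Q\to B$ be a reduction to $G'$ of a holomorphic principal $G'_\BC$-bundle, with Chern curvature $\Theta$. The K\"ahler form, the moment map and the connection make $\pi:Q\times_{G'}Z\to B$ a K\"ahler fibration. Its $g$-equivariant torsion form $T_{\pi,g}(Q\times_{G'}\overline E)$ is obtained by substituting $-\Theta/2\pi i$ for $X$ in the Taylor series of $T_{g,X}(Z,\overline E)$.
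\end{theor}

For $g=1$ this is the form $T_\pi$ of \cite{BK}. The theory of \cite{BG} has recently been extended to families by Li \cite{Li}.

\section{Bismut's equivariant Bott--Chern current}

Assume that $X$ has isolated zeros, and let $A_p$ be its action on $T_p^{1,0}Z$ at a zero $p$. Let $\varpi$ be a positive invariant $(1,1)$-form, not necessarily closed. The part of degree $0$ of $D_X\varpi$ is $\frac12\|X\|^2$, for the metric with fundamental form $2\pi\varpi$.

\begin{lemma}\label{gauss}
Let $\eta$ be a smooth form and $\kappa$ an invariant real $(1,1)$-form. As $t\to0^+$,
\[
\int_Z\eta\,\frac\kappa t\,e^{-D_X\varpi/t}=-\sum_p\frac{\eta^{[0]}(p)}{\det A_p}\Tr\big(A_p^{-1}\varpi_p^{-1}\kappa_p\big)+O(\sqrt t),
\]
uniformly in compact smooth families of data. For $t\to\infty$ the integral is $O(1/t)$.
\end{lemma}

\begin{proof}
The last assertion is clear. For $t\to0$ the complement of a neighbourhood of the zeros contributes $O(e^{-c/t})$. Near $p$ choose holomorphic coordinates $z$ in which $X$ is linear, and pull back by $z\mapsto\sqrt t\,z$. This commutes with $D_X$. The pull-backs of $\varpi/t$, $\kappa/t$ and $\eta$ differ from the constant forms $\varpi_p$, $\kappa_p$ and $\eta^{[0]}(p)$ by $O(\sqrt t(1+|z|))$, and so do their derivatives. The part of degree $0$ of the exponent is at most $-c|z|^2$. Hence, up to $O(\sqrt t)$, the point $p$ contributes $\eta^{[0]}(p)\int_{T_pZ}\kappa_pe^{-D_X\varpi_p}$.

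Diagonalise $A_p$, $\varpi_p$ and $\kappa_p$ simultaneously. On a line with $\varpi=\frac i{2\pi}dz\wedge d\bar z$ and imaginary eigenvalue $y$ one has $D_X\varpi=y\varpi+|yz|^2$. Thus $\int e^{-D_X\varpi}=1/y$ and $\int\varpi e^{-D_X\varpi}=-1/y^2$, and the formula follows.
\end{proof}

By the lemma,
\[
F_\eta(s):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Big(\int_Z\eta\,\frac\varpi t\,e^{-D_X\varpi/t}\Big)dt
\]
converges for $0<\operatorname{Re}s<1$ and continues holomorphically to $s=0$. Define
\[
\int_Z\eta\,S_X(\varpi):=F_\eta'(0).
\]
For a K\"ahler form $\omega$, the current $S_X:=S_X(\omega/2\pi)$ is Bismut's current \cite{B1}, \cite[Def.~3.7]{BG}; it is written $S_X(Z,-\omega)$ in \cite{K4}. By \cite[Th.~3.9]{BG}, invariant forms $\beta$ satisfy
\begin{equation}\label{defprop}
\int_Z(D_X\beta)\,S_X=\int_Z\beta-\sum_p\frac{\beta^{[0]}(p)}{\det A_p}.
\end{equation}
For K\"ahler metrics the next statement is contained in \cite[Th.~3.10]{BG}. We need it without this hypothesis.

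\begin{prop}\label{Svar}
Let $\varpi_v$, $0\le v\le1$, be a smooth family of positive invariant $(1,1)$-forms, and let $\eta$ be $X$-closed. Then
\[
\int_Z\eta\,\big(S_X(\varpi_1)-S_X(\varpi_0)\big)=-\sum_p\frac{\eta^{[0]}(p)}{\det A_p}\int_0^1\Tr\big(A_p^{-1}\varpi_v^{-1}\dot\varpi_v\big)\,dv .
\]
\end{prop}

\begin{proof}
The form $\eta e^{-D_X\varpi_v/t}$ is $X$-closed. So \eqref{stokes} gives
\[
\frac\partial{\partial v}\int_Z\eta\frac{\varpi_v}te^{-D_X\varpi_v/t}
=\int_Z\eta\,\dot\varpi_v\Big(\frac1t-\frac{D_X\varpi_v}{t^2}\Big)e^{-D_X\varpi_v/t}
=-t\frac\partial{\partial t}\int_Z\eta\frac{\dot\varpi_v}te^{-D_X\varpi_v/t}.
\]
Let $J(t)$ be the last integral, integrated over $v\in[0,1]$. After an integration by parts, the two functions $F_\eta$ differ by $\frac s{\Gamma(s)}\int_0^\infty t^{s-1}J(t)\,dt=sJ(0)+O(s^2)$. Lemma \ref{gauss} gives $J(0)$.
\end{proof}

\section{The equivariant Bott--Chern current on a flag manifold}

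From now on $Z=G/K$. Fix an invariant symmetric bilinear form $(\cdot,\cdot)$ on $\fg_\BC$ which is negative definite on $\fg$. Choose a Chevalley system $e_\alpha$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ and $\bar e_\alpha=-e_{-\alpha}$, the conjugation being that with respect to $\fg$. With $c_\alpha:=2/(\alpha,\alpha)$ one has
\begin{equation}\label{calpha}
(e_\alpha,e_{-\alpha})=c_\alpha,\qquad (x,\alpha^\vee)=c_\alpha\,\alpha(x)\quad(x\in\ft_\BC).
\end{equation}
Let $\fm^\pm$ be spanned by the $e_{\pm\alpha}$ with $\alpha\in\Psi$. Put $\fm:=\fm^+\oplus\fm^-$ and $\fp:=\fk_\BC\oplus\fm^-$, so that $Z=G_\BC/P$.

Forms on $Z$ will be pulled back to $G$. Let $\theta=\gamma^{-1}d\gamma$ be the Maurer--Cartan form. We write $\theta^\pm$ for its components in $\fm^\pm$ and $\theta^\alpha$ for the coefficient of $e_\alpha$. Then $\iota_X\theta=Y:=\Ad_\gamma^{-1}X$. Set
\[
\nu_{\alpha\beta}:=\frac{\theta^\alpha\wedge\theta^{-\beta}}{2\pi i},\qquad\nu_\alpha:=\nu_{\alpha\alpha},\qquad
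\cR:=Y_\fk+\sum_{\alpha,\beta\in\Psi}\nu_{\alpha\beta}\,[e_\alpha,e_{-\beta}]_\fk .
\]
The $\fk_\BC$-valued form $\cR$ is the equivariant curvature of the canonical connection on $G\to Z$. If $f$ is a $K$-invariant holomorphic function on a ball around $0$ in $\fk_\BC$ of radius greater than $|X|$, then $f(\cR)$ is an $X$-closed form on $Z$.

The map $e_\alpha\mapsto(\xi,\alpha)e_\alpha$ commutes with $K$. Hence the forms
\begin{equation}\label{path}
\varpi_v:=\sum_{\alpha\in\Psi}c_\alpha(\xi,\alpha)^v\,\nu_\alpha\qquad(0\le v\le1)
\end{equation}
are positive invariant $(1,1)$-forms on $Z$. They join the \emph{normal} form $\varpi_0=(\theta^+,\theta^-)/2\pi i$ to $\varpi_1=\sum b_\alpha\nu_\alpha=\omega/2\pi$.

\begin{prop}\label{casimir}
$D_X\varpi_0=\frac12\big((\cR,\cR)-(X,X)\big)$.
\end{prop}

\begin{proof}
We use the Chern--Simons form of the pair of connections $\theta,\theta_\fk$. Put $\psi:=\theta^++\theta^-$, $\Xi:=\frac12[\psi,\psi]$, $F:=-2\pi iY$ and $\nabla:=d_X+[\theta_\fk,\cdot\,]$. The Maurer--Cartan equation gives
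\[
\nabla\psi=(F-\Xi)_\fm,\qquad\nabla F=-[\psi,F],\qquad(F-\Xi)_\fk=-2\pi i\,\cR .
\]
The Jacobi identity gives $(\Xi,\Xi)=0$. So $C:=(\psi,F)-\frac13(\psi,\Xi)$ satisfies
\[
d_XC=(\nabla\psi,F-\Xi)+2(\Xi,F)=(F,F)-\big((F-\Xi)_\fk,(F-\Xi)_\fk\big)=(2\pi i)^2\big((X,X)-(\cR,\cR)\big).
\]
The spaces $\fm^\pm$ are isotropic subalgebras, and $(\cdot,[\cdot,\cdot])$ is symmetric on $\fg_\BC$-valued $1$-forms. Therefore $C=C^++C^-$ with $C^\pm:=(\theta^\pm,F)-\frac12(\theta^\mp,[\theta^\pm,\theta^\pm])$, and
\[
d_X(\theta^+,\theta^-)=(\theta^--\theta^+,F-\Xi)=C^--C^+ .
\]
The form $C^+$ has the types $(1,0)$ and $(2,1)$, and $C^-$ has the conjugate types. Hence $C=(\bar\partial_X-\partial_X)(\theta^+,\theta^-)$, and $d_XC=-2(2\pi i)^2D_X\varpi_0$.
\end{proof}

Let $X\in\ft$ be regular. Its zeros are the points $w^{-1}K$, $w\in W$. At such a point $Y=x:=wX$, and the eigenvalues of $A_p$ are the $\alpha(x)$, $\alpha\in\Psi$. Put $\Delta_K:=\prod_{\beta\in\Sigma_K^+}\beta$ and $x_{\alpha,u}:=x-u\alpha(x)\alpha^\vee$.

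\begin{lemma}\label{edges}
For $f$ as above and $h:=\Delta_K\cdot f|_{\ft_\BC}$,
\[
\int_Z\varpi_0\,f(\cR)=\frac1{|W_K|}\sum_{x\in WX}\sum_{\alpha\in\Psi}\frac{c_\alpha\alpha(x)}{2\Delta(x)}\int_0^1h(x_{\alpha,u})\,du .
\]
\end{lemma}

\begin{proof}
Since $|Y_\fk|$ and $|x_{\alpha,u}|$ are at most $|X|$, we may assume by Taylor expansion that $f$ is a polynomial. On $G/\TT$ each $\nu_\beta$ is globally defined, and the analogue of $\cR$ is $\cR^\TT=Y_\ft+\sum_{\beta\in\Sigma^+}\nu_\beta\beta^\vee$. Let $\mu\in\ft_\BC^*$. As $\nu_\beta^2=0$, the forms $\langle\mu,\alpha^\vee\rangle\nu_\alpha e^{\mu(\cR^\TT)}$ and $e^{\mu(\cR^\TT)}$ agree in top degree. The localisation formula \cite[Ch.~7]{BGV} and $\Delta(s_\alpha x)=-\Delta(x)$ give
\[
\langle\mu,\alpha^\vee\rangle\int_{G/\TT}\nu_\alpha e^{\mu(\cR^\TT)}=\sum_{x\in WX}\frac{e^{\mu(x)}-e^{\mu(s_\alpha x)}}{2\Delta(x)}
=\langle\mu,\alpha^\vee\rangle\sum_{x\in WX}\frac{\alpha(x)}{2\Delta(x)}\int_0^1e^{\mu(x_{\alpha,u})}du .
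\]
Cancel $\langle\mu,\alpha^\vee\rangle$ and differentiate at $\mu=0$. For every polynomial $h$ this yields
\begin{equation}\label{fullflag}
\int_{G/\TT}\nu_\alpha\,h(\cR^\TT)=\sum_{x\in WX}\frac{\alpha(x)}{2\Delta(x)}\int_0^1h(x_{\alpha,u})\,du .
\end{equation}
Now $\cR^\TT=\cR_\ft+\sum_{\beta\in\Sigma_K^+}\nu_\beta\beta^\vee$, and $\cR$ is horizontal and $K$-equivariant. So along a fibre of $G/\TT\to Z$, the form $\cR^\TT$ is the corresponding form of $K/\TT$, with $\cR$ substituted for the Lie algebra variable. Localisation on $K/\TT$ is a polynomial identity in that variable. It shows that the fibre integral of $(\Delta_Kf)(\cR^\TT)$ is the form $|W_K|f(\cR)$. Multiply \eqref{fullflag} by $c_\alpha$ and sum over $\Psi$.
\end{proof}

For $b>0$ and imaginary $y\ne0$ put $l_b(y):=\big(\log(b|y|^2)-2\Gamma'(1)\big)/y$.

\begin{theor}\label{Sformula}
For $X$, $f$ and $h$ as in Lemma \ref{edges},
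\[
\int_Zf(\cR)\,S_X=-\frac1{|W_K|}\sum_{x\in WX}\frac1{\Delta(x)}\sum_{\alpha\in\Psi}\Big(l_{b_\alpha}(\alpha(x))\,h(x)+\sS_\alpha h(x)\Big).
\]
\end{theor}

The summand is $W_K$-invariant in $x$, so the right hand side is a sum over the zeros of $X$.

\begin{proof}
We first use the form $\varpi_0$. By Proposition \ref{casimir}, $f(\cR)e^{-D_X\varpi_0/t}$ is again an invariant function of $\cR$, so Lemma \ref{edges} applies to it. Put $a:=c_\alpha|\alpha(x)|^2=-c_\alpha\alpha(x)^2$. By \eqref{calpha},
\[
\tfrac12\big((x_{\alpha,u},x_{\alpha,u})-(X,X)\big)=a\,u(1-u).
\]
Hence
\[
\int_Zf(\cR)\frac{\varpi_0}te^{-D_X\varpi_0/t}=-\frac1{|W_K|}\sum_{x,\alpha}\frac1{2\alpha(x)\Delta(x)}\int_0^1h(x_{\alpha,u})\,\frac at\,e^{-au(1-u)/t}\,du .
\]
For $0<\operatorname{Re}s<1$ we may take the Mellin transform under the integral sign, using
\[
\int_0^\infty t^{s-1}\frac ate^{-au(1-u)/t}dt=\Gamma(1-s)\,a^su^s(1-u)^s\Big(\frac1u+\frac1{1-u}\Big).
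\]
The substitution $(x,u)\mapsto(s_\alpha x,1-u)$ preserves $x_{\alpha,u}$, $a$ and $\alpha(x)\Delta(x)$. So the two terms in the bracket contribute equally, and
\[
F_{f(\cR)}(s)=-\frac1{|W_K|}\sum_{x,\alpha}\frac1{\alpha(x)\Delta(x)}\cdot\frac{a^s\Gamma(1-s)}{\Gamma(s)}\int_0^1h(x_{\alpha,u})u^{s-1}(1-u)^s\,du .
\]
Subtracting and adding $h(x)$ in the integral turns the second factor into
\[
h(x)\,a^s\,\frac{\Gamma(1-s)\Gamma(1+s)}{\Gamma(1+2s)}+s\,\alpha(x)\,\sS_\alpha h(x)+O(s^2).
\]
Its derivative at $0$ is $h(x)(\log a-2\Gamma'(1))+\alpha(x)\sS_\alpha h(x)$. This proves the formula for $S_X(\varpi_0)$, with $c_\alpha$ in place of $b_\alpha$. Along the path \eqref{path}, $\varpi_v^{-1}\dot\varpi_v$ acts on $e_\alpha$ by $\log(b_\alpha/c_\alpha)$. So Proposition \ref{Svar} replaces $c_\alpha$ by $b_\alpha$.
\end{proof}

For $n=\langle\mu,\alpha^\vee\rangle$ one has $\sS_\alpha e^\mu=-2n\,\mathrm{Ht}(n\alpha)e^\mu$, where $\mathrm{Ht}$ is the series which Kaiser and K\"ohler \cite{KK} found in the heights of flag varieties.

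\section{The algebraic term}\label{secB}

If $(G,K)$ is not symmetric, the Chern connection of $TZ$ is not the canonical connection, and Theorem \ref{Sformula} does not apply directly to the Todd form. We compare the two connections by rescaling the metric along a filtration. This device is due to Bott and Chern \cite{BoC}; Tamvakis \cite{Ta} used it on flag varieties.

Every homogeneous Hermitian holomorphic bundle on $Z$ is of the form $\overline E_V=G_\BC\times_PV$, where $(V,\sigma)$ is a holomorphic representation of $P$ with a $K$-invariant metric $h^V$. For $E_\lambda$, the algebra $\fm^-$ acts trivially. Let $N$ be the element of the span of the coroots on which the simple roots in $\Psi$ take the value $1$ and the other simple roots vanish. It is central in $\fk_\BC$, and $\alpha(N)$ is a positive integer for $\alpha\in\Psi$. Extend $\sigma$ to a linear map $\sigma_u$ on $\fg_\BC$ by
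\[
\sigma_u|_\fp:=\sigma,\qquad\sigma_u(e_\alpha):=u^{\alpha(N)}\sigma(e_{-\alpha})^*\quad(\alpha\in\Psi).
\]
For $u>0$, the connection $d+\sigma_u(\theta)$ is compatible with the holomorphic structure and with the metric $h^V_u:=h^V(u^{-\sigma(N)}\cdot,\cdot)$. So it is the Chern connection of $h_u^V$, and its equivariant curvature is
\begin{equation}\label{Ru}
\cR^V_u(Y):=\sigma_u(Y)+\sum_{\alpha,\beta\in\Psi}\nu_{\alpha\beta}\Big(\sigma_u([e_\alpha,e_{-\beta}])-[\sigma_u(e_\alpha),\sigma_u(e_{-\beta})]\Big).
\end{equation}
The tangent bundle with its K\"ahler metric corresponds to $\fg_\BC/\fp\cong\fm^+$ with $|e_\beta|^2=b_\beta$. In this case we write $\cR_u^{TZ}$, and
\begin{equation}\label{nomizu}
\sigma_u(U)e_\beta=[U,e_\beta]_{\fm^+}\quad(U\in\fp),\qquad
\sigma_u(e_\alpha)e_\beta=u^{\alpha(N)}\frac{(\xi,\beta)}{(\xi,\alpha+\beta)}[e_\alpha,e_\beta].
\end{equation}

For $g\in\TT$ and small $X$ commuting with $g$, consider on $Z_g$ the forms
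\[
\eta_u(b):=\Td_g\big(\cR_u^{TZ}(Y+bN)\big)\ch_g\big(\cR_u^V(Y+bN)\big),\qquad\eta_u:=\eta_u(0),\qquad\eta_u':=\frac{\partial\eta_u}{\partial b}(0).
\]
They are smooth in $u\in[0,1]$, and $\eta_1=\Td_{g,X}(\overline{TZ})\ch_{g,X}(\overline E_V)$. Define
\begin{equation}\label{Bdef}
\cB_{g,V}(X):=\int_{Z_g}\widetilde\eta,\qquad\widetilde\eta:=-\int_0^1(\eta_u'-\eta_0')\frac{du}u .
\end{equation}
This is analytic near $X=0$ and invariant under the centraliser of $g$.

\begin{prop}\label{Bprop}
The form $\eta_0$ is the product $\Td_g\cdot\ch_g$ evaluated on the action of $\cR$ on $\fm^+$ and on $V$. For small regular $X\in\ft$,
\[
\int_{Z_g}\eta_1\,S_X=\int_{Z_g}\eta_0\,S_X-\cB_{g,V}(X),
\]
where $S_X$ is the current of $Z_g$.
\end{prop}

\begin{proof}
The difference $\cR_0^V(Y)-\sigma(\cR)$ takes values in $\sigma(\fm^-)$, so it strictly lowers the eigenvalues of $N$. The same holds for $TZ$. Hence $\eta_0(b)$ is an invariant function of $\cR+bN$. This proves the first claim and shows that $\eta_0'$ is $X$-closed. Since $(h_u^V)^{-1}\dot h_u^V=-\sigma(N)/u$, formula \eqref{BC} gives $\partial_u\eta_u=D_X(\eta_u'-\eta_0')/u$. Thus $\eta_1-\eta_0=-D_X\widetilde\eta$. At a zero of $X$ one has $Y\in\ft$, so $\sigma_u(Y+bN)$ does not depend on $u$, and $\widetilde\eta^{[0]}$ vanishes there. Now apply \eqref{defprop}.
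\end{proof}

For $g=1$ the definition is a matter of linear algebra. Treat $Y\in\fg_\BC$ as a variable. Let $\sum_ju^jp_j(Y)$ be the coefficient of $\prod_{\alpha\in\Psi}\nu_\alpha$ in $\Td(\cR_u^{TZ}(Y))\Tr\exp\cR_u^V(Y)$, computed in the exterior algebra $\Lambda\fm^*$. In each degree in $Y$ only finitely many $j$ occur. The Riemann--Roch theorem and Weyl's dimension formula give $\int_Z\prod_\Psi\nu_\alpha=\prod_\Psi\langle\rho,\alpha^\vee\rangle^{-1}$. Hence
\begin{equation}\label{Bexplicit}
\cB_{1,V}=-\prod_{\alpha\in\Psi}\frac1{\langle\rho,\alpha^\vee\rangle}\cdot\sum_{j\ge1}\frac{(\partial_Np_j)^\natural}{j},
\end{equation}
where $\natural$ is the average over $\Ad G$. On polynomials of a given degree, $\natural$ is the projection onto the kernel of the Casimir operator, hence a polynomial in that operator. We write $\cB_\lambda$ for $\cB_{1,V}$ when $E_V=E_\lambda$.

\begin{lemma}\label{Brational}
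The coefficients of $\cB_\lambda|_{\ft_\BC}$, with respect to a basis of the weight lattice, are polynomials over $\BQ$ in the quotients $b_\beta/b_{\alpha+\beta}$. If $(G,K)$ is symmetric, then $\cB_{g,V}=0$ for $E_V=E_\lambda$ and all $g$.
\end{lemma}

\begin{proof}
The bracket, the element $N$, the representation of $\fk_\BC$ with highest weight $\lambda$ and the projection $\natural$ are all defined over $\BQ$ in a Chevalley basis. The only other coefficients in \eqref{Ru} are the quotients in \eqref{nomizu}. These are rational multiples of $b_\beta/b_{\alpha+\beta}$. In the symmetric case $[\fm^+,\fm^+]=0$, so $\eta_u(b)$ does not depend on $u$.
\end{proof}

\section{Equivariant torsion at regular elements}

For $|z|=1$ let $L(z,s)$ be the continuation of $\sum_{k\ge1}z^kk^{-s}$; it is entire if $z\ne1$. Put $r_m(z):=\frac{\partial L}{\partial s}(z,-m)+\frac12\cH_mL(z,-m)$. Bismut's equivariant $R$-series is
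\[
R(z,y):=\sum_{m\ge0}\big(r_m(z)-(-1)^mr_m(\bar z)\big)\frac{y^m}{m!}.
\]
With $\eps=\sign n$ as before, set
\[
A_{n,b}(z,y):=R(z,y)-\eps\sum_{k=1}^{|n|}(ze^y)^{-\eps k}\log k+\Big(\frac{\mathbf 1_{z=1}}y-\frac1{1-(ze^y)^{-1}}+\mathbf 1_{n<0}\Big)\log b .
\]
This is holomorphic at $y=0$, and $A_{n,b}(1,y)=A_{n,b}(y)$. For a weight $\mu$ put
\[
\phi_\mu:=\frac{e^\mu}{\prod_{\beta\in\Sigma^+}(1-e^{-\beta})},\qquad\chi_\mu:=\sum_{w\in W}\phi_\mu\circ w .
\]
If $\mu$ is dominant, $\chi_\mu$ is the character of the irreducible $G$-module $V_\mu$. The $V_\mu$-isotypic part of $\mathfrak A^{0,\bullet}(Z,E_V)$ is $V_\mu\otimes C_\mu(V)$, with the finite dimensional Hermitian complex
\[
C_\mu(V):=\big(V_\mu^*\otimes\Lambda^\bullet(\fm^-)^*\otimes V\big)^K .
\]
Its differential is that of Lie algebra cohomology of $\fm^-$.

In this section $\gamma\in\TT$ is regular, that is, $e^\alpha(\gamma)\neq1$ for all roots. Its fixed points are the points $w^{-1}K$. The next lemma is the variation argument of Ray and Singer \cite{RS}.

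\begin{lemma}\label{Tvar}
Consider a smooth family, with parameter $v$, of invariant Hermitian metrics on $TZ$ and $E_V$. Normalise the volume to $1$, and let the bundle endomorphism $\mathsf Q$ be the logarithmic derivative of the $L^2$-metric. Let $\cC$ be the subcomplex of $\mathfrak A^{0,\bullet}(Z,E_V)$ orthogonal to a finite, possibly empty, sum $\cC^\perp$ of isotypic parts. Let $\Pi$ be the orthogonal projection onto $\cC^\perp+\ker\square$. Then the torsion of $\cC$ satisfies
\[
\frac{\partial}{\partial v}T_\gamma(\cC)=\sum_{p\in Z_\gamma}\frac{\Trs(\mathsf Q\gamma|\Lambda T_p^{*0,1}Z\otimes E_{V,p})}{|\det(1-\gamma|T_p^{1,0}Z)|^2}-\Trs(\mathsf Q\gamma\Pi).
\]
\end{lemma}

\begin{proof}
Let $N_\infty$ be the form degree. From $\partial_v\bar\partial^*=[\bar\partial^*,\mathsf Q]$ and $[N_\infty,\bar\partial]=\bar\partial$ one obtains on $\cC$
\[
\partial_v\Trs(N_\infty\gamma e^{-t\square})=t\,\partial_t\Trs(\mathsf Q\gamma e^{-t\square}).
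\]
So the zeta function of $\cC$ has the $v$-derivative $\frac s{\Gamma(s)}\int_0^\infty t^{s-1}\Trs\big(\mathsf Q\gamma e^{-t\square}(1-\Pi)\big)dt$. The derivative of this at $s=0$ is the limit of the supertrace for $t\to0$. As the fixed points are isolated, $\Trs(\mathsf Q\gamma e^{-t\square})$ tends to the stated sum. This holds for every generalised Laplacian \cite[Ch.~6]{BGV}, so no K\"ahler condition is needed.
\end{proof}

The following formula is due to K\"ohler \cite{K2} for symmetric spaces, and to Kaiser and K\"ohler \cite[Th.~5.4]{KK} for groups without a factor $G_2$, $F_4$, $E_8$. We need it for all groups. The proof carries the calculation of \cite{K2} over to the normal metric.

\begin{theor}\label{regular}
For the K\"ahler form $\omega$ and regular $\gamma$,
\[
T_\gamma(Z,\overline E_\lambda)=\sum_{w\in W}\phi_\lambda(w\gamma)\sum_{\alpha\in\Psi}A_{n_\alpha,b_\alpha}\big(e^\alpha(w\gamma),0\big).
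\]
\end{theor}

\begin{proof}
We use two results of Kostant \cite[Th.~5.7, Lemma 5.12, Th.~5.14]{Ko} about the complexes $C_\mu$ of $E_\lambda$.
\begin{itemize}
\item[(a)] For the normal metric $-(\cdot,\cdot)$, whose fundamental form is $2\pi\varpi_0$, the Laplacian on $C_\mu$ is the scalar $\frac12(|\mu+\rho|^2-|\lambda+\rho|^2)$.
\item[(b)] The complex $C_\mu$ has cohomology exactly if $\lambda+\rho\in W(\mu+\rho)$. It is then one-dimensional, and its $\Lambda(\fm^-)^*$-component lies in the $K$-module generated by the product of the $\theta^{-\alpha}$ with $\alpha\in\Psi$, $n_\alpha<0$.
\end{itemize}

\emph{The zeta function of the normal metric.} Let $m(\mu):=\sum_q(-1)^{q+1}q\dim C_\mu^q$. The virtual module $\sum_q(-1)^{q+1}q\Lambda^q(\fm^-)^*$ has the character $\prod_\Psi(1-e^\beta)\sum_\Psi\frac{e^\alpha}{1-e^\alpha}$. By Weyl's integration and character formulae,
\[
m(\mu)=\sum_{\alpha\in\Psi}\int_\TT\frac{e^{\lambda+\alpha}}{1-e^\alpha}\sum_{w\in W}\det(w)\,e^{\rho-w(\mu+\rho)} .
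\]
The inner sum is divisible by $1-e^\alpha$, so we may expand the geometric series formally. Thus $m(\mu)$ is the sum of $\det(w)$ over the triples $(\alpha,k,w)$ with $k\ge1$ and $w(\mu+\rho)=\lambda+\rho+k\alpha$. For such a triple $\det(w)\chi_\mu=\chi_{\lambda+k\alpha}$, and the scalar in (a) is $k(k+n_\alpha)/c_\alpha$. Also $\chi_{\lambda+k\alpha}=0$ if $\lambda+\rho+k\alpha$ is singular. Keeping the positive eigenvalues and writing $n^\pm:=\max(\pm n_\alpha,0)$, we get
\[
\cZ(s)=\sum_{\alpha\in\Psi}c_\alpha^s\,\cZ_\alpha(s,s),\qquad\cZ_\alpha(s,s'):=\sum_{k>n^-}\frac{\chi_{\lambda+k\alpha}(\gamma)}{k^s(k+n_\alpha)^{s'}} .
\]

Fix $\alpha$ and put $a(k):=\chi_{\lambda+k\alpha}(\gamma)=\sum_w\phi_\lambda(w\gamma)\,e^\alpha(w\gamma)^k$. Since $e^\alpha(w\gamma)\ne1$, the binomial expansion of $(k+n_\alpha)^{-s'}$ shows that $\cZ_\alpha$ is entire in both variables. The reflection $s_\alpha$ gives $a(k-n_\alpha)=-a(-k)$. Hence
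\begin{align*}
\cZ_\alpha(s,0)&=\sum_w\phi_\lambda(w\gamma)L\big(e^\alpha(w\gamma),s\big)-\sum_{k=1}^{n^-}a(k)k^{-s},\\
\cZ_\alpha(0,s)&=-\sum_w\phi_\lambda(w\gamma)L\big(e^{-\alpha}(w\gamma),s\big)+\sum_{k=1}^{n^+}a(-k)k^{-s}.
\end{align*}
The root $\alpha$ contributes to $\cZ'(0)$ the derivatives of these two functions at $0$, together with $\cZ_\alpha(0,0)\log c_\alpha$. One has $L(z,0)=-1/(1-z^{-1})$. For $n_\alpha<0$ the symmetry gives $\sum_{k=1}^{n^-}a(k)=-a(0)$. This is the asserted formula, with $c_\alpha$ in place of $b_\alpha$.

\emph{The change of metric.} Apply Lemma \ref{Tvar} to the path \eqref{path}, with $\cC^\perp=0$. Put $q_\alpha:=\log(b_\alpha/c_\alpha)$. Then $\mathsf Q$ is the derivation which multiplies $\theta^{-\alpha}$ by $-q_\alpha$. The sum over the fixed points equals
\[
-\sum_w\phi_\lambda(w\gamma)\sum_{\alpha\in\Psi}\frac{q_\alpha}{1-e^{-\alpha}(w\gamma)} .
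\]
By (b) the kernel of $\square$ is either zero or a whole isotypic part, so it does not depend on $v$. As $\mathsf Q$ commutes with $K$, (b) also gives $-\Trs(\mathsf Q\gamma\Pi)=\chi_\lambda(\gamma)\sum_{n_\alpha<0}q_\alpha$. Adding these two terms replaces $\log c_\alpha$ by $\log b_\alpha$.
\end{proof}

Now let $V$ be arbitrary. Let $V^0$ be the same Hermitian $K$-module with trivial action of $\fm^-$. Then $\overline E_{V^0}=\bigoplus_\lambda\overline E_\lambda^{\oplus m_\lambda}$. Define the virtual character with real coefficients
\[
\tau_V:=\sum_\mu\chi_\mu\sum_q(-1)^qq\,\log\frac{\det'(\square|C_\mu^q(V))}{\det'(\square|C_\mu^q(V^0))},
\]
where $\det'$ is the product of the non-zero eigenvalues and $\mu$ runs over the finitely many highest weights occurring in $H^\bullet(Z,E_{V^0})$. It vanishes if $V$ is completely reducible.

\begin{prop}\label{reducible}
For regular $\gamma$ one has $T_\gamma(Z,\overline E_V)=\sum_\lambda m_\lambda T_\gamma(Z,\overline E_\lambda)+\tau_V(\gamma)$.
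\end{prop}

\begin{proof}
Let $\cC^\perp$ be the sum of the isotypic parts which enter $\tau_V$. We must show that $T_\gamma(\cC)$ is the same for $V$ and $V^0$. Conjugation by $u^{-\sigma(N)/2}$ turns the Dolbeault complex of $(E_V,h^V_u)$ into the complex with fixed metric and differential
\[
\bar\partial_{V^0}+\sum_{\alpha\in\Psi}u^{\alpha(N)/2}\,\theta^{-\alpha}\wedge\sigma(e_{-\alpha}).
\]
Each isotypic part of $\cC$ is acyclic for $u=0$, hence for small $u$, hence by conjugation for all $u$. So the Laplacians form a smooth family in $\sqrt u\in[0,1]$ which is invertible on $\cC$, and $T_\gamma(\cC)$ is continuous on $[0,1]$.

For $u>0$ use Lemma \ref{Tvar} with $v=-\log u$ and $\mathsf Q=\sigma(N)$. This operator acts on the summand $E_\lambda$ by the scalar $\lambda(N)$. So the sum over the fixed points is $\sum m_\lambda\lambda(N)\chi_\lambda(\gamma)$. The supertrace on $\cC^\perp$ has the same value, because the part of $\cC^\perp$ belonging to $E_\lambda$ has the Euler characteristic $\chi_\lambda$. Thus $T_\gamma(\cC)$ is constant.
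\end{proof}

\section{\texorpdfstring{Lie algebra equivariant torsion on $G/K$}{Lie algebra equivariant torsion on G/K}}

For $|z|=1$ and small imaginary $y$ put
\[
I(z,y):=\sum_{a\ne0,\ e^a=z}\frac{\log(1+y/a)}{a+y}.
\]
We state the comparison formula of Bismut and Goette for isolated zeros, with the sign conventions of \cite[\S9, \S12]{K4}.

\begin{theor}[{\cite[Th.~0.1]{BG}}]\label{BGcomp}
Let $X_0$ commute with $g$ and have isolated zeros. For every sufficiently small non-zero real multiple $X$ of $X_0$,
\begin{align*}
T_{g,X}(Z,\overline E)={}&T_{ge^X}(Z,\overline E)-\int_{Z_g}\Td_{g,X}(\overline{TZ})\ch_{g,X}(\overline E)\,S_X\\
&+\sum_p\frac{\Tr(ge^X|E_p)}{\prod_j(1-z_j^{-1}e^{-y_j})}\sum_jI(z_j,y_j).
\end{align*}
Here $p$ runs over the zeros of $X$ in $Z_g$, and $(z_j,y_j)$ are the joint eigenvalues of $(g,X)$ on $T_p^{1,0}Z$.
\end{theor}

The next identity is a form of \cite[(0.13)]{BG} and \cite[Prop.~1]{K1}.

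\begin{lemma}\label{scalar}
For small imaginary $y\ne0$,
\[
A_{n,b}(ze^y,0)+\mathbf 1_{z=1}\,l_b(y)+I(z,y)=A_{n,b}(z,y).
\]
\end{lemma}

\begin{proof}
By the classical formulae for the Lerch function \cite[\S1.11]{E},
\[
L(ze^y,s)=\mathbf 1_{z=1}\Gamma(1-s)(-y)^{s-1}+\sum_{m\ge0}L(z,s-m)\frac{y^m}{m!},
\]
and $L(z,-m)=m!\sum_a(-a)^{-m-1}=-(-1)^mL(\bar z,-m)$ for $m\ge1$, with $a$ as in the definition of $I$. The first formula shows that $R(ze^y,0)+\mathbf 1_{z=1}l_1(y)$ is the part of $R(z,y)$ involving $\partial L/\partial s$. The second one and $\frac{\log(1+x)}{1+x}=-\sum_m\cH_m(-x)^m$ show that $I(z,y)=\sum_m\cH_mL(z,-m)y^m/m!$ is the remaining part. Finally $l_b(y)=l_1(y)+y^{-1}\log b$.
\end{proof}

For $g\in\TT$ let $G_g$ be the identity component of its centraliser. Its set of roots is $\Sigma_g=\{\alpha\mid e^\alpha(g)=1\}$. Put $\Delta_g:=\prod_{\Sigma^+\cap\Sigma_g}\beta$ and $h_{\lambda,g}(x):=\Delta_g(x)\phi_\lambda(ge^x)$. This function is holomorphic near $0$, and $h_{\lambda,1}=h_\lambda$. Define
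\[
\Phi_\lambda(g,x):=\frac1{\Delta_g(x)}\Big(\sum_{\alpha\in\Psi}A_{n_\alpha,b_\alpha}\big(e^\alpha(g),\alpha(x)\big)\,h_{\lambda,g}(x)+\sum_{\alpha\in\Psi\cap\Sigma_g}\sS_\alpha h_{\lambda,g}(x)\Big).
\]

\begin{theor}\label{infinitesimal}
For every homogeneous Hermitian holomorphic bundle $\overline E_V$, every $g\in\TT$ and small $X\in\ft$,
\begin{equation}\label{TgX}
T_{g,X}(Z,\overline E_V)=\sum_\lambda m_\lambda\sum_{w\in W}\Phi_\lambda(wg,wX)+\tau_V(ge^X)+\cB_{g,V}(X).
\end{equation}
\end{theor}

Every commuting pair $(g,X)$ is conjugate to a pair in $\TT\times\ft$, so this determines $T_{g,X}$ completely.

\begin{proof}
The sum over $W$ splits into antisymmetrisations over the Weyl groups of the groups $G_{wg}$, each divided by $\Delta_{wg}$. So both sides are analytic near $X=0$. It therefore suffices to treat the small multiples $X$ of a regular element. Then $ge^X$ is regular and Theorem \ref{BGcomp} applies. Its first term is given by Theorem \ref{regular} and Proposition \ref{reducible}. By Proposition \ref{Bprop}, its second term is $\cB_{g,V}(X)-\int_{Z_g}\eta_0S_X$. Apart from $\tau_V$ and $\cB_{g,V}$, all terms now depend additively on the $K$-module $V$. So we compute them for $E_\lambda$.

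Write $(g',x):=(wg,wX)$. By Weyl's character formula for $K$, the third term is
\begin{equation}\label{Iterm}
\sum_{w\in W}\phi_\lambda(g'e^x)\sum_{\alpha\in\Psi}I\big(e^\alpha(g'),\alpha(x)\big).
\end{equation}

Every component of $Z_g$ is a $\TT$-stable projective manifold and so contains a point $w^{-1}K$. Translation by $w$ maps it to the component of $Z_{g'}$ through the origin, and it maps $X$ to $x$. Comparing tangent spaces shows that this component is the flag manifold $G_{g'}/(K\cap G_{g'})$. Its tangent weights are $\Psi\cap\Sigma_{g'}$, its metric has the same parameters $b_\alpha$, and $\cR$ restricts to its own form $\cR$. On it $\eta_0=f(\cR)$ for an invariant function $f$, and Weyl's formula for $K$ shows that the function $h$ of Theorem \ref{Sformula} is
\[
h(x)=\Delta_{g'}(x)\sum_{w'\in W_K}\phi_\lambda\big(w'(g'e^x)\big).
\]
We apply Theorem \ref{Sformula} to all components. The Weyl group of $G_{g'}$ fixes $g'$, so the contribution of any zero $w^{-1}K$ can be read off at the origin after translation by $w$. It equals
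\[
-\frac1{\Delta_{g'}(x)}\sum_{\alpha\in\Psi\cap\Sigma_{g'}}\Big(l_{b_\alpha}(\alpha(x))h(x)+\sS_\alpha h(x)\Big).
\]
The group $W_K$ preserves $\Psi$ and the numbers $b_\alpha$, and $\Delta_{w'g'}\circ w'=\pm\Delta_{g'}$. So the term of $h$ indexed by $w'$ contributes at $(g',x)$ what $h_{\lambda,w'g'}$ contributes at $(w'g',w'x)$. Summing over the zeros, that is over $W_K\backslash W$, we find
\begin{equation}\label{Sterm}
-\int_{Z_g}\eta_0S_X=\sum_{w\in W}\frac1{\Delta_{g'}(x)}\sum_{\alpha\in\Psi\cap\Sigma_{g'}}\Big(l_{b_\alpha}(\alpha(x))h_{\lambda,g'}(x)+\sS_\alpha h_{\lambda,g'}(x)\Big).
\end{equation}

Add \eqref{Iterm} and \eqref{Sterm} to the formula of Theorem \ref{regular} for $\gamma=ge^X$. For each $w$ and $\alpha$, the coefficient of $\phi_\lambda(g'e^x)$ is the left hand side of Lemma \ref{scalar} with $z=e^\alpha(g')$ and $y=\alpha(x)$. Together with the terms $\sS_\alpha h_{\lambda,g'}$ this gives $\sum_w\Phi_\lambda(wg,wX)$.
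\end{proof}

\section{The torsion form}\label{secForm}

\begin{theor}\label{general}
Let $g\in\TT$, and let $Q\to B$ be a reduction to $G_g$ of a holomorphic principal $(G_g)_\BC$-bundle, with Chern curvature $\Theta$. Let $\overline E_V$ be any homogeneous Hermitian holomorphic bundle on $Z$. The equivariant torsion form $T_{\pi,g}(Q\times_{G_g}\overline E_V)$ of $\pi:Q\times_{G_g}Z\to B$ is the value at $-\Theta/2\pi i$ of the $G_g$-invariant power series whose restriction to $\ft$ is the right hand side of \eqref{TgX}.
\end{theor}

\begin{proof}
The Taylor series of $T_{g,X}$ is $G_g$-invariant, so it is determined by its restriction to $\ft$. Combine Theorems \ref{BGform} and \ref{infinitesimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g=1$ and $E_V=E_\lambda$ in Theorem \ref{general}. Then $\tau_V=0$, and
\[
\sum_{w\in W}\Phi_\lambda(1,wX)=\cW\sum_{\alpha\in\Psi}\big(A_{n_\alpha,b_\alpha}(\alpha)h_\lambda+\sS_\alpha h_\lambda\big)(X).
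\]
The assertions about $\cB_\lambda$ are Lemma \ref{Brational}.
\end{proof}

\begin{Rem}
Let $\pi:M\to B$ be any proper holomorphic submersion with fibres isomorphic to $Z$, over a connected base, and let $\mathcal L$ be a line bundle on $M$. By \cite{FG} and $H^1(Z,\mathcal O)=0$, the pair $(M,\mathcal L)$ is locally trivial over $B$. Its structure group is reductive with finitely many components. Hence, after a finite covering of $B$, it is of the kind considered in Theorem \ref{main}. The torsion forms for other metrics are then given by the anomaly formula of \cite{BK}.
\end{Rem}

\section{Examples and comparison with known results}\label{secEx}

\begin{cor}\label{grass}
Let $\overline F\to B$ be a Hermitian holomorphic bundle with Chern roots $x_1,\dots,x_r$. Let $\pi$ be the Grassmann bundle of its quotients of rank $d$, let $\mathcal O(1)$ be the determinant of the universal quotient, and use the form $2\pi c_1(\overline{\mathcal O(1)})$. For $\ell\in\BZ$ put
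\[
h:=e^{\ell(x_1+\dots+x_d)}\prod_{i<j}\frac{x_i-x_j}{1-e^{x_j-x_i}} .
\]
Then, with $\cW$ the antisymmetrisation divided by $\prod_{i<j}(x_i-x_j)$,
\[
T_\pi(\overline{\mathcal O(\ell)})=\cW\sum_{i\le d<j}\Big(A_{\ell+j-i,1}(x_i-x_j)\,h+\sum_{m\ge1}\frac{(-1)^m(x_i-x_j)^{m-1}}{m\cdot m!}\Big(\frac\partial{\partial x_i}-\frac\partial{\partial x_j}\Big)^mh\Big).
\]
\end{cor}

\begin{proof}
This is Theorem \ref{main} for the symmetric pair $(\mathbf U(r),\mathbf U(d)\times\mathbf U(r-d))$ with $\xi=x_1+\dots+x_d$ and $\lambda=\ell\xi$.
\end{proof}

\begin{Rem}[Projective curves]
Take $r=2$, $d=1$, $F=E^*$ and $y=x_1-x_2$. Then $y^2=c_1(E)^2-4c_2(E)$ and $h=e^{-\ell c_1(E)/2}e^{(\ell+1)y/2}\frac{y}{2\sinh(y/2)}$. The operator $\cW\sS_\alpha$ annihilates $1$ and the odd powers of $y$, and
\[
\cW\sS_\alpha y^{2m+2}=2y^{2m}\int_0^1\frac{(1-2u)^{2m+2}-1}u\,du=-2(2\cH_{2m+1}-\cH_m)\,y^{2m}.
\]
This explains the operation $*$ of \cite{K4}, which multiplies $y^{2m}$ by $2\cH_{2m+1}-\cH_m$ and annihilates $y^{-2}$. Up to the factor $e^{-\ell c_1(E)/2}$, Corollary \ref{grass} becomes
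\[
\frac{\cosh\frac{(\ell+1)y}2}{\sinh\frac y2}R(y)+\sum_{k=1}^{|\ell+1|}\frac{\sinh\frac{(2k-|\ell+1|)y}2}{\sinh\frac y2}\log k-\Big(\frac{\cosh\frac{(\ell+1)y}2}{y\sinh\frac y2}\Big)^* .
\]
For $y=it$ this is \cite[Th.~1.1]{K4}.
\end{Rem}

\begin{Rem}[The arithmetic Riemann--Roch theorem]
By localisation, the summand $\cW\big(h_\lambda\sum_\Psi R(\alpha)\big)$ of $\mathbf T_\lambda$ represents the class $\int_Z\ch(\mathcal E_\lambda)\Td(T\pi)R(T\pi)$. So it cancels the $R$-term in the theorem of \cite{GRS}, as observed for curves in \cite[\S11]{K4}. In the other summands, the coefficients involve only $\log b_\alpha$, logarithms of integers and rational functions of the $b_\alpha$.
\end{Rem}

\begin{Rem}[Two non-symmetric fibres]
Suppose that $\dim Z=3$, that $N$ acts on $\fm^+$ as $\operatorname{diag}(1,1,2)$, and that $E_\lambda$ is a line bundle. Put $\Omega:=\cR_u^{TZ}(0)$ and $\kappa:=c_1(\overline E_\lambda)+\frac12c_1(\overline{TZ})$. The integrals of characteristic forms do not depend on $u$. So expanding the Todd series in \eqref{Bdef} leaves
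\[
\cB_\lambda(0)=\int_0^1\frac{J(u)-J(0)}u\,du,\qquad J(u):=\int_Z\Big(\frac{\kappa^2\,\Omega_{33}}{24}-\frac{\Omega_{33}\Tr\Omega^2}{288}-\frac{(\Omega^3)_{33}}{720}\Big).
\]

For $\mathbf{SU}(3)/\TT$, index the simple roots by $1,2$ and their sum by $3$. Put $s:=ub_2/b_3$ and $t:=ub_1/b_3$. By \eqref{Ru} and \eqref{nomizu},
\[
\Omega=\begin{pmatrix}2\nu_1+(t-1)\nu_2+\nu_3&-s\nu_{12}&\nu_{13}\\-t\nu_{21}&(s-1)\nu_1+2\nu_2+\nu_3&\nu_{23}\\t\nu_{31}&s\nu_{32}&(1-s)\nu_1+(1-t)\nu_2+2\nu_3\end{pmatrix}.
\]
The coefficients of $\nu_1\nu_2\nu_3$ in $\Omega_{33}\Tr\Omega^2$ and in $(\Omega^3)_{33}$ are $2u^2-6u$ and $12-13u+u^2+8st$. Since $\int_Z\nu_1\nu_2\nu_3=\frac12$,
\[
\cB_\lambda(0)=\frac5{288}-\frac{(n_1+n_2)(n_1b_1+n_2b_2)}{24(b_1+b_2)}-\frac{b_1b_2}{360(b_1+b_2)^2}.
\]

The presentation $\BP^3\BC=\mathbf{Sp}(2)/(\mathbf U(1)\times\mathbf{Sp}(1))$ provides an independent check of the signs. Take $\mathcal O(\ell)$, all $b_\alpha=1$, and $m:=\ell+2$. Here $\Omega_{33}=(2-u)(\nu_1+\nu_2)+2\nu_3$, the two coefficients are $48-24u+8u^2$ and $48-52u+12u^2$, and $\int_Z\nu_1\nu_2\nu_3=\frac16$. So $\cB_\lambda(0)=-\frac{m^2}{36}+\frac1{45}$. In the sum over roots in $\mathbf T_\lambda(0)$, the terms free of $\zeta'$ and of logarithms add up to $-\frac{13}{72}m^4+\frac{19}{72}m^2-\frac1{27}$. The total is
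\[
-\frac{13}{72}m^4+\frac{17}{72}m^2-\frac2{135}.
\]
This agrees with the rational term in the formula of \cite[Th.~18]{K2} for the symmetric presentation $\mathbf{SU}(4)/\mathbf U(3)$.
\end{Rem}

\end{document}
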